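\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}_{\mathrm{rel}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}

\title{A short proof of weak-strong uniqueness for measure-valued solutions to the pressureless Euler-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo, D\k{e}biec, Gwiazda and \'Swierczewska-Gwiazda proved a partial weak-strong uniqueness principle for dissipative measure-valued solutions of the pressureless Euler-Poisson system. We give a short elementary proof of their theorem, valid in every dimension and for every $C^1$ confining potential. The relative energy inequality follows from one use of the chain rule and an elliptic identity for the regular solution. The oscillation and concentration measures are then identified by a sign argument. The proof needs no approximation scheme, generalised Young measure or transport distance.
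\end{abstract}

\section{Introduction}

Fix $d\geq1$, a time $T>0$ and a bounded domain $\Omega\subset\R^d$ with smooth boundary and outer normal $n$. This note concerns the pressureless Euler-Poisson system
\begin{equation}\label{eq:EP}
\begin{aligned}
\partial_t\rho+\Div(\rho u)&=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)&=-\gamma\rho u-\rho\nabla\Phi_\rho-\rho\nabla V,\\
-\Delta\Phi_\rho&=\rho-M
\end{aligned}
\end{equation}
in $(0,T)\times\Omega$, together with
\begin{equation}\label{eq:BC}
u\cdot n=\nabla\Phi_\rho\cdot n=0\qquad\text{on }(0,T)\times\partial\Omega.
\end{equation}
Here $\gamma\geq0$, $V\in C^1(\ol\Omega)$, and the constant $M$ is the mean value of the initial density. Carrillo, D\k{e}biec, Gwiazda and \'Swierczewska-Gwiazda~\cite{CDGS} study the case $d\leq3$, $\gamma>0$, $V=\frac12|x|^2$. For solutions of low regularity the Poisson force is interpreted through the identity
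\[
-\rho\nabla\Phi_\rho=\Div\Big(\nabla\Phi_\rho\otimes\nabla\Phi_\rho-\tfrac12|\nabla\Phi_\rho|^2I\Big)-M\nabla\Phi_\rho .
\]

\subsection{Preliminaries and notation}

The variables $(s,v,F)\in Y=[0,\infty)\times\R^d\times\R^d$ stand for the values of $(\rho,u,\nabla\Phi_\rho)$. A \emph{Young measure} is a weakly-$*$ measurable family $\nu=(\nu_{t,x})$ of non-negative measures on $Y$ of mass at most one. As in~\cite{CDGS}, the mass may be less than one.

Every nonlinearity we shall meet lies in the space $\mathcal Q$ of functions
\[
f=s\,p(t,x,v)+q(t,x,F),
\]
where $p$ and $q$ are polynomials of degree at most two in $v$ and $F$, with coefficients in $C([0,T)\times\ol\Omega)$. To the monomials $s$, $sv_i$, $sv_iv_j$, $F_iF_j$ one attaches \emph{concentration measures} in $L^\infty(0,T;\M(\ol\Omega))$. They form the entries of
\[
m^\rho,\qquad m^{\rho u},\qquad m^{\rho u\otimes u},\qquad m^{\nabla\Phi\otimes\nabla\Phi},
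\]
and the traces of the two matrices are denoted by $m^{\rho|u|^2}$ and $m^{|\nabla\Phi|^2}$. The monomials $1$ and $F_i$ carry no concentration. Multiplying by the coefficients and summing defines $m^f$ for each $f\in\mathcal Q$. The only property of concentration measures that we require is their sign:
\begin{equation}\label{eq:sign}
f\in\mathcal Q,\quad f\geq0\qquad\Longrightarrow\qquad m^f_t\geq0\quad\text{for a.e. }t.
\end{equation}
In~\cite[Section~1.1]{CDGS} these measures are defined as the defects of a generating sequence, and then~\eqref{eq:sign} is automatic. We include the verification in the appendix.

We write
\[
\ol f=\langle\nu_{t,x};f\rangle\,dx+m^f_t .
\]
The map $f\mapsto\ol f$ is linear, commutes with multiplication by continuous functions of $(t,x)$, and preserves inequalities. An integral sign without limits means integration over $\ol\Omega$ at a fixed time. Functions are identified with their products with the Lebesgue measure.

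\subsection{Main result and structure of the paper}

A \emph{regular solution} is a triple
\[
(r,U,\Phi_r)\in C^1([0,T)\times\ol\Omega;(0,\infty))\times C^1([0,T)\times\ol\Omega;\R^d)\times C^2([0,T)\times\ol\Omega)
\]
satisfying \eqref{eq:EP}--\eqref{eq:BC} pointwise. Dissipative measure-valued solutions are recalled in Section~\ref{sec:def}. The following statement contains~\cite[Theorem~1.1]{CDGS}.

\begin{theorem}\label{thm:main}
Let $(r,U,\Phi_r)$ be a regular solution, and let $(\nu,m)$ be a dissipative measure-valued solution with initial state $(r,U,\nabla\Phi_r)|_{t=0}$. Then the following hold for a.e.\ $t\in(0,T)$.
\begin{enumerate}
\item[(i)] The field does not concentrate: $m^{\nabla\Phi\otimes\nabla\Phi}=0$ and $m^{|\nabla\Phi|^2}=0$.
\item[(ii)] As measures on $\ol\Omega$,
\begin{align*}
\langle\nu;s\rangle+m^\rho&=r, & \langle\nu;sv\otimes v\rangle+m^{\rho u\otimes u}&=rU\otimes U,\\
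\langle\nu;sv\rangle+m^{\rho u}&=rU, & \langle\nu;s|v|^2\rangle+m^{\rho|u|^2}&=r|U|^2 .
\end{align*}
\item[(iii)] For a.e.\ $x\in\Omega$,
\[
\nu_{t,x}=\nu'_{t,x}\otimes\delta_{\nabla\Phi_r(t,x)},\qquad
\nu'_{t,x}\big|_{(0,\infty)\times\R^d}=\nu''_{t,x}\otimes\delta_{U(t,x)},
\]
where $\nu'$ and $\nu''$ are bounded, weakly-$*$ measurable families of non-negative measures on $[0,\infty)\times\R^d$ and $(0,\infty)$.
\item[(iv)] The measures $m^\rho$, $m^{\rho u}$, $m^{\rho u\otimes u}$, $m^{\rho|u|^2}$ are absolutely continuous with respect to the Lebesgue measure.
\end{enumerate}
\end{theorem}

Results of this type rest on the relative energy method of Dafermos~\cite{Daf}, which Brenier, De~Lellis and Sz\'ekelyhidi~\cite{BDS} applied to admissible measure-valued solutions. For the Euler-Poisson system the relative energy appears in~\cite{CFGS,GLT}. We use the same functional as~\cite{CDGS} and reach the same inequality for it. What we simplify is the derivation of this inequality and the passage from it to the theorem.

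In~\cite{CDGS} the inequality is obtained by testing the equations with several functions and cancelling the resulting terms in groups. The calculation also needs a mixed stress identity for the two solutions, which is carried through both levels of the existence scheme. The moments are then identified one at a time, using inequalities with a small parameter along the approximating sequence, a lemma on marginals of non-tight Young measures, and a differential equation for the momentum.

The closest later work is by Gwiazda, Reynolds, \'Swierczewska-Gwiazda and Wo\'znicki~\cite{GRSW}. They point out the dependence on a generating sequence in~\cite{CDGS} and remove it, on the torus and in the whole space, by working with generalised Young measures and recession functions. They control the density by a Wasserstein estimate of Figalli-Kang type. Their framework also covers models without a Poisson force and models with alignment, which we do not consider.

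Our proof consists of three observations.
\begin{enumerate}
\item The mass, momentum and energy balances all involve one transport operator in $(t,x,v)$. Applied to $\frac12|v-U|^2-\Phi_r$, it gives a quadratic form in $v-U$ and just one other term, the material derivative of $\Phi_r$.
\item This material derivative solves an elliptic equation (Lemma~\ref{lem:elliptic}), whose right-hand side completes the square in the field. The lemma involves only the regular solution, and it replaces the mixed stress identity.
\item Once the relative energy vanishes, \eqref{eq:sign} identifies all velocity moments at once, without returning to the evolution equations.
\end{enumerate}
The ingredients have precedents. Modulating the energy in phase space is Brenier's idea for the Vlasov-Poisson system~\cite{Bre}; see also the appendix by Duerinckx and Serfaty in~\cite{Ser}. Lemma~\ref{lem:elliptic} is a material derivative formula of the kind used in shape calculus~\cite{SZ}. Sign conditions on defect measures are part of the solution concepts in~\cite{BFH,WZ,Cha}.

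Section~\ref{sec:def} fixes the notion of solution. The relative energy inequality is derived in Section~\ref{sec:rel}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:proof}.

\section{Dissipative measure-valued solutions}\label{sec:def}

For a vector field $\phi$ define the symmetric matrix
\[
A_\phi=\nabla\phi+(\nabla\phi)^{T}-(\Div\phi)I,\qquad\text{so that}\qquad
\tfrac12A_\phi F\cdot F=\big(F\otimes F-\tfrac12|F|^2I\big):\nabla\phi .
\]
Let $\nu$ be a Young measure and $m$ a family of concentration measures as above, with $\ol s$, $\ol{s|v|^2}$ and $\ol{|F|^2}$ in $L^\infty(0,T;\M(\ol\Omega))$. Given an initial state $(\rho_0,u_0,\nabla\Phi_0)$, we set $\ol f=f(0,x,\rho_0,u_0,\nabla\Phi_0)$ at $t=0$. Thus the initial Young measure is a Dirac mass and there is no initial concentration. The pair $(\nu,m)$ is a \emph{dissipative measure-valued solution} if it satisfies the four conditions below for a.e.\ $\tau\in(0,T)$.

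\medskip\noindent\emph{Continuity equation.} For $\psi\in C^1([0,T)\times\ol\Omega)$,
\begin{equation}\label{eq:mass}
\Big[\int\ol s\,\psi\Big]_0^\tau=\int_0^\tau\!\!\int\big(\ol s\,\partial_t\psi+\ol{sv}\cdot\nabla\psi\big)\,dt .
\end{equation}

\noindent\emph{Momentum equation.} For $\phi\in C^1([0,T)\times\ol\Omega;\R^d)$ with $\phi\cdot n=0$ on $\partial\Omega$,
\begin{equation}\label{eq:mom}
\begin{aligned}
\Big[\int\ol{sv}\cdot\phi\Big]_0^\tau
={}&\int_0^\tau\!\!\int\big(\ol{sv}\cdot(\partial_t\phi-\gamma\phi)+\ol{sv\otimes v}:\nabla\phi-\ol s\,\nabla V\cdot\phi\big)\,dt\\
&-\int_0^\tau\!\!\int\big(\tfrac12\ol{A_\phi F\cdot F}+M\phi\cdot\ol F\big)\,dt .
\end{aligned}
\end{equation}

\noindent\emph{Poisson equation.} At time $\tau$ we have $\ol F=\nabla\Psi$ for some $\Psi\in W^{1,2}(\Omega)$, and
\begin{equation}\label{eq:poisson}
\int\ol F\cdot\nabla\vartheta=\int(\ol s-M)\,\vartheta\qquad\text{for all }\vartheta\in C^1(\ol\Omega).
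\end{equation}

\noindent\emph{Energy inequality.}
\begin{equation}\label{eq:energy}
\Big[\int\big(\tfrac12\ol{s|v|^2}+\ol s\,V+\tfrac12\ol{|F|^2}\big)\Big]_0^\tau\leq-\gamma\int_0^\tau\!\!\int\ol{s|v|^2}\,dt .
\end{equation}

\begin{remark}[Comparison with~\cite{CDGS}]\hfill
\begin{enumerate}
\item These are the relations of~\cite[Section~2]{CDGS}, in the form used in Section~4 of that paper. (Its displayed definition omits a factor $\frac12$ before $m^{|\nabla\Phi|^2}$ in the momentum equation and the factor $\gamma$ in the energy inequality. Both are present in its Section~4.) We impose~\eqref{eq:mom} only for tangential $\phi$, which can only enlarge the class of solutions. The three $L^\infty$ bounds follow from~\eqref{eq:mass} with $\psi=1$ and from~\eqref{eq:energy}. A cut-off in time shows that it is immaterial whether the test functions extend to $t=T$.

\item In~\cite{CDGS}, property~\eqref{eq:sign} enters through the meaning of ``concentration measure'' and is used in Sections~4 and~5, although it is not repeated in the list of equations. The theorem would fail without it. For $t>0$ take
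\[
\nu=\delta_{(r/2,\,0,\,\nabla\Phi_r)},\quad m^\rho=\tfrac r2,\quad m^{\rho u}=rU,\quad m^{\rho u\otimes u}=rU\otimes U,\quad m^{\nabla\Phi\otimes\nabla\Phi}=0 .
\]
Then $\ol f=f(t,x,r,U,\nabla\Phi_r)$ for all $f\in\mathcal Q$, so the equations cannot tell this pair from the regular solution. Even the bound $|m^{\rho u}|\leq m^\rho+m^{\rho|u|^2}$ holds. Yet (iii) is false wherever $U\neq0$.
\end{enumerate}
\end{remark}

\section{Relative energy inequality}\label{sec:rel}

Let the two solutions be as in Theorem~\ref{thm:main}. We make two normalisations.

First, we may assume that each $\nu_{t,x}$ is a probability measure, so that $\ol1=1$. Indeed, placing the missing mass at $(s,v,F)=(0,0,0)$ changes none of the moments in \eqref{eq:mass}--\eqref{eq:energy} or in (ii). Assertion (iii) only says where the measure is concentrated, so it passes back to the original, smaller measure.

Second, we subtract from $\Phi_r$ its spatial mean and call the result $\Phi$. We abbreviate
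\[
G=\nabla\Phi,\qquad \dot\Phi=\partial_t\Phi+U\cdot G,\qquad A=A_U,\qquad w=v-U,\qquad e=F-G .
\]
Note that $\dot\Phi$ is of class $C^1$ and that $\int\dot\Phi=\int U\cdot G$.

\begin{lemma}\label{lem:elliptic}
At every time,
\begin{align}
\int\nabla\dot\Phi\cdot\nabla\vartheta&=\int(AG+MU)\cdot\nabla\vartheta\qquad\text{for all }\vartheta\in W^{1,2}(\Omega),\label{eq:elliptic}\\
\frac{d}{dt}\int\tfrac12|G|^2&=\int\big(\tfrac12AG+MU\big)\cdot G.\label{eq:field}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $\vartheta\in C^2(\ol\Omega)$. Since $r=M-\Div G$, $\partial_tr=-\Div(rU)$ and $G\cdot n=U\cdot n=0$, integration by parts gives
\begin{equation}\label{eq:parts}
\int\partial_tG\cdot\nabla\vartheta=\int\vartheta\,\partial_tr=\int r\,U\cdot\nabla\vartheta
=\int G\cdot\nabla(U\cdot\nabla\vartheta)+M\int U\cdot\nabla\vartheta .
\end{equation}
By the product rule and the symmetry of the Hessians of $\Phi$ and $\vartheta$,
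\begin{equation}\label{eq:product}
G\cdot\nabla(U\cdot\nabla\vartheta)+\nabla\vartheta\cdot\nabla(U\cdot G)=AG\cdot\nabla\vartheta+\Div\big((G\cdot\nabla\vartheta)\,U\big),
\end{equation}
and the divergence integrates to zero. Adding $\int\nabla\vartheta\cdot\nabla(U\cdot G)$ to~\eqref{eq:parts} therefore gives~\eqref{eq:elliptic}. For $\vartheta=\Phi(t,\cdot)$ the two terms on the left of~\eqref{eq:product} coincide, and~\eqref{eq:parts} becomes~\eqref{eq:field}.
\end{proof}

The relative energy is
\[
\E(t)=\frac12\int\big(\ol{s|w|^2}+\ol{|e|^2}\big),\qquad \E(0)=0 .
\]

\begin{proposition}\label{prop:rel}
For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{eq:rel}
\E(\tau)\leq\int_0^\tau\!\!\int\big(\tfrac12\ol{Ae\cdot e}-\ol{s\,(\nabla U+\gamma I)w\cdot w}\big)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Introduce the operator and the function
\[
\LL=\partial_t+v\cdot\nabla_x-(\gamma v+\nabla V)\cdot\nabla_v,\qquad g=\tfrac12|w|^2-\Phi .
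\]
The integrands on the right of~\eqref{eq:mass}, of the first line of~\eqref{eq:mom}, and of~\eqref{eq:energy} are $\ol{s\LL h}$ with $h=\psi$, $h=v\cdot\phi$ and $h=\frac12|v|^2+V$, respectively. Choose $\phi=U$ and $\psi=\frac12|U|^2-\Phi-V$, so that $g=(\frac12|v|^2+V)-v\cdot\phi+\psi$. Then $\eqref{eq:energy}-\eqref{eq:mom}+\eqref{eq:mass}$ reads
\begin{equation}\label{eq:master}
\Big[\int\big(\ol{sg}+\tfrac12\ol{|F|^2}\big)\Big]_0^\tau
\leq\int_0^\tau\!\!\int\big(\ol{s\LL g}+\tfrac12\ol{AF\cdot F}+MU\cdot\ol F\big)\,dt .
\end{equation}
As $r>0$, we have $\partial_tU+(U\cdot\nabla)U=-\gamma U-\nabla V-G$, and by continuity this holds up to the boundary. Hence $\LL w=G-\gamma w-(w\cdot\nabla)U$. Also $\LL\Phi=\dot\Phi+w\cdot G$. The chain rule gives
\begin{equation}\label{eq:chain}
\LL g=w\cdot\LL w-\LL\Phi=-(\nabla U+\gamma I)w\cdot w-\dot\Phi .
\end{equation}
Next use~\eqref{eq:poisson} with $\vartheta=\Phi$ and with $\vartheta=\dot\Phi$, followed in the second case by~\eqref{eq:elliptic} with $\vartheta=\Psi$:
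\begin{equation}\label{eq:cross}
\int\ol s\,\Phi=\int G\cdot\ol F,\qquad
\int\ol s\,\dot\Phi=\int(AG+MU)\cdot\ol F+M\int U\cdot G .
\end{equation}
With~\eqref{eq:chain} and~\eqref{eq:cross}, inequality~\eqref{eq:master} becomes
\[
\Big[\E-\int\tfrac12|G|^2\Big]_0^\tau
\leq\int_0^\tau\!\!\int\big(\tfrac12\ol{AF\cdot F}-AG\cdot\ol F-MU\cdot G-\ol{s\,(\nabla U+\gamma I)w\cdot w}\big)\,dt .
\]
Adding the time integral of~\eqref{eq:field} cancels $MU\cdot G$ and completes the square $\frac12\ol{Ae\cdot e}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The bar preserves inequalities, so~\eqref{eq:rel} implies
\[
0\leq\E(\tau)\leq(d+2)\int_0^\tau\|\nabla U(t)\|_\infty\,\E(t)\,dt .
\]
Both $\E$ and $\|\nabla U\|_\infty$ are essentially bounded on $(0,T')$ for each $T'<T$. By Gronwall's lemma $\E=0$ almost everywhere. Its oscillation and concentration parts are all non-negative, so for a.e.\ $t$
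\begin{equation}\label{eq:zero}
\big\langle\nu_{t,x};s|w|^2+|e|^2\big\rangle=0\ \text{ for a.e. }x,\qquad m^{s|w|^2}=0,\qquad m^{|\nabla\Phi|^2}=m^{|e|^2}=0 .
\end{equation}

\medskip\noindent\emph{The Young measure.} By~\eqref{eq:zero}, $\nu_{t,x}$ is concentrated on the set where $F=G$ and either $s=0$ or $v=U$. This is (iii), with $\nu'$ the $(s,v)$-marginal of $\nu$, and $\nu''$ the $s$-marginal restricted to $(0,\infty)$.

\medskip\noindent\emph{The density.} In particular $\ol F=G$. Then~\eqref{eq:poisson} gives $\int\ol s\,\vartheta=\int(G\cdot\nabla\vartheta+M\vartheta)=\int r\vartheta$ for all $\vartheta\in C^1(\ol\Omega)$. Therefore
\begin{equation}\label{eq:density}
\langle\nu;s\rangle+m^\rho=r,\qquad\text{and so}\qquad 0\leq m^\rho\leq r\quad\text{as measures on }\ol\Omega .
\end{equation}

\medskip\noindent\emph{The remaining moments.} Apply~\eqref{eq:sign} to $|F|^2\pm F_iF_j$ and to $s(|w|^2\pm w_iw_j)$. In view of~\eqref{eq:zero} we obtain $m^{F_iF_j}=0$, which proves (i), and $m^{sw_iw_j}=0$. Applying it to $s(1+kw_i)^2$ now gives
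\[
m^\rho+2k\,m^{sw_i}\geq0\qquad\text{for all }k\in\mathbb Z,
\]
which forces $m^{sw_i}=0$. Let $p(v)$ be any polynomial of degree at most two. Expanding $p(U+w)$ in powers of $w$, and using (iii) for the oscillation part, we find
\[
m^{sp}=p(U)\,m^\rho,\qquad\langle\nu;sp\rangle=p(U)\,\langle\nu;s\rangle .
\]
Together with~\eqref{eq:density}, the choices $p=1,\ v_i,\ v_iv_j,\ |v|^2$ give (ii) and (iv). \qed

\appendix
\section{Appendix: Young measures generated by sequences}

The following standard fact (compare~\cite[Lemma~2.1]{FGSW}) shows that the concentration measures of~\cite{CDGS} satisfy~\eqref{eq:sign}. The sequence need not solve any equation.

\begin{lemma}
Let $z^\varepsilon:(0,T)\times\Omega\to Y$ be measurable, with $\delta_{z^\varepsilon}\to\nu$ weakly-$*$ in the dual of $L^1((0,T)\times\Omega;C_0(Y))$. Suppose that, for $f=s,\ sv_i,\ sv_iv_j,\ F_iF_j$,
\[
f(z^\varepsilon)\,dx\,dt\ \overset{*}{\rightharpoonup}\ \big(\langle\nu_{t,x};f\rangle\,dx+m^f_t\big)\,dt\qquad\text{in }\M([0,T]\times\ol\Omega).
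\]
Then~\eqref{eq:sign} holds.
\end{lemma}

\begin{proof}
Let $f=sp+q\in\mathcal Q$ be non-negative. Taking $s=0$ and $s\to\infty$ shows that $q\geq0$ and $p\geq0$. The homogeneous quadratic part of $q$ is then non-negative too. The other terms of $q$ do not contribute to $m^f$, so we discard them. Now $f$ is a combination of the listed monomials with continuous coefficients. For $0\leq\chi\in C_c([0,T)\times\ol\Omega)$ and $\theta\in C_c(Y;[0,1])$ it follows that
\begin{align*}
\int_0^T\!\!\int\chi\,\big(\langle\nu;f\rangle+m^f\big)\,dt
&=\lim_{\varepsilon\to0}\int_0^T\!\!\int\chi\,f(t,x,z^\varepsilon)\,dt\\
&\geq\lim_{\varepsilon\to0}\int_0^T\!\!\int\chi\,\theta(z^\varepsilon)f(t,x,z^\varepsilon)\,dt
=\int_0^T\!\!\int\chi\,\langle\nu;\theta f\rangle\,dt .
\end{align*}
Letting $\theta\uparrow1$, monotone convergence gives $\int_0^T\!\int\chi\,m^f\,dt\geq0$. Since $\chi$ is arbitrary and $C(\ol\Omega)$ is separable, $m^f_t\geq0$ for a.e.\ $t$.
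\end{proof}

\begin{thebibliography}{99}

\bibitem{BFH} D.~Breit, E.~Feireisl and M.~Hofmanov\'a, Solution semiflow to the isentropic Euler system, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 167--194.

\bibitem{Bre} Y.~Brenier, Convergence of the Vlasov-Poisson system to the incompressible Euler equations, \emph{Comm. Partial Differential Equations} 25 (2000), 737--754.

\bibitem{BDS} Y.~Brenier, C.~De~Lellis and L.~Sz\'ekelyhidi~Jr., Weak-strong uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011), 351--361.

\bibitem{CDGS} J.~A.~Carrillo, T.~D\k{e}biec, P.~Gwiazda and A.~\'Swierczewska-Gwiazda, Dissipative measure-valued solutions to the Euler-Poisson equation, \emph{SIAM J. Math. Anal.} 56 (2024). We refer to the version arXiv:2109.07536.

\bibitem{CFGS} J.~A.~Carrillo, E.~Feireisl, P.~Gwiazda and A.~\'Swierczewska-Gwiazda, Weak solutions for Euler systems with non-local interactions, \emph{J. Lond. Math. Soc.} 95 (2017), 705--724.

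\bibitem{Cha} N.~Chaudhuri, Generalized solution and weak-strong uniqueness for a barotropic Euler-Riesz system, arXiv:2608.01872 (2026).

\bibitem{Daf} C.~M.~Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} 70 (1979), 167--179.

\bibitem{FGSW} E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda and E.~Wiedemann, Dissipative measure-valued solutions to the compressible Navier-Stokes system, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~141.

\bibitem{GLT} J.~Giesselmann, C.~Lattanzio and A.~E.~Tzavaras, Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics, \emph{Arch. Ration. Mech. Anal.} 223 (2017), 1427--1484.

\bibitem{GRSW} P.~Gwiazda, D.~N.~Reynolds, A.~\'Swierczewska-Gwiazda and J.~Wo\'znicki, Weak-strong stability and uniqueness of measure-valued solutions to (nonlocal) pressureless Euler-type systems, arXiv:2611.34227 (2026).

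\bibitem{Ser} S.~Serfaty, Mean field limit for Coulomb-type flows, with an appendix by M.~Duerinckx and S.~Serfaty, \emph{Duke Math. J.} 169 (2020), 2887--2935.

\bibitem{SZ} J.~Soko\l owski and J.-P.~Zol\'esio, \emph{Introduction to Shape Optimization}, Springer, 1992.

\bibitem{WZ} J.~Wo\'znicki and E.~Zatorska, Existence and weak-strong uniqueness of measure solutions to Euler-alignment/Aw-Rascle-Zhang model of collective behaviour, arXiv:2511.05326 (2025).

\end{thebibliography}

\end{document}
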